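# On the singular continuous spectrum of Sturm–Liouville operators with potentials from weak $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb potential $K/(1+x)$ can be cut into pieces, and the pieces moved apart and given signs, so that the singular continuous spectrum of the resulting operator fills $[0,K^2]$ and has Hausdorff dimension one. The interval cannot be enlarged. In particular, embedded singular spectrum of full dimension occurs for a potential that lies in $L^p$ for all $p>1$. The construction uses polynomials orthogonal on the unit circle with coefficients in a Wiener algebra.

## Section A.

This section gathers the earlier results that frame our question and the classical facts used in the proofs. Throughout, $H=-d^2/dx^2+q$ acts on $\mathbb R^+$, the potential $q\in L^1+L^\infty$ is real, and the boundary condition $u(0)\cos\alpha=u'(0)\sin\alpha$ is arbitrary but fixed.

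For $q\in L^1$ the positive spectrum is purely absolutely continuous. For $q\in L^2$ the absolutely continuous spectrum still fills $\mathbb R^+$ [3], but a singular continuous component can be embedded in it [5], and this component is almost arbitrary [12].

What is known between these two classes depends on the rate of decay at infinity (see the survey [7]). If $\limsup x|q(x)|=K<\infty$, there are no eigenvalues above $K^2$ [11], no singular spectrum above $(2K/\pi)^2$ [17], and no singular continuous spectrum at all [13]. Solving a problem of Simon [19], Kiselev [13] produced singular continuous spectrum with $|q|\le h(x)/(1+x)$, where $h\to\infty$ arbitrarily slowly.

Fast decay keeps the singular spectrum small. Its dimension is at most $2(1-\gamma)$ if $|q|\le C(1+x)^{-\gamma}$, $1/2<\gamma\le1$ [18], and there are similar bounds for weighted $L^p$ spaces [2]. For $q\in L^p$, $1<p<2$, the examples of [8] reach any dimension below $2-2/p$. We know of no earlier example exceeding this value, which tends to zero as $p\to1$. Our question is what singular spectrum is permitted by the size of the potential alone, that is, by its distribution function.

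For $k>0$ let $u(x,k)$ solve $-u''+qu=k^2u$ with $u(0)=\sin\alpha$, $u'(0)=\cos\alpha$. Put $e_y(k)=e^{-2iky}$ and $z=(u+u'/ik)e^{-ikx}$. Then

$$z'=\frac{q}{2ik}\,(z+e_x\bar z),\qquad \big|(\ln|z|^2)'\big|\le \frac{|q|}{k}.\tag{1}$$

Let $\mu_q$ be the spectral measure on the positive half-line, written in the variable $k$.

**Proposition** ([1], [14]). *If $q$ vanishes beyond $X$, then $d\mu_q=\frac2\pi|z(X,k)|^{-2}dk$. In general, the measures of the truncations $q\mathbf 1_{[0,X]}$ converge to $\mu_q$ on $C_c(0,\infty)$ as $X\to\infty$.*

Let $\tau_0$ be normalized Lebesgue measure on the unit circle. For $|\gamma_m|<1$ and $|w|=1$ consider the Szegő recursion

$$F_0=1,\qquad F_m=\frac{F_{m-1}+\gamma_mw^m\overline{F_{m-1}}}{\sqrt{1-|\gamma_m|^2}}.\tag{2}$$

**Proposition** ([20]). *The reversed orthonormal polynomials of a probability measure $\tau$ with infinite support on the circle satisfy (2). The coefficient $\gamma_m$ depends only on the moments of order at most $m$, and*

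$$\sum_{m\ge1}\ln(1-|\gamma_m|^2)=\int\ln\frac{d\tau_{ac}}{d\tau_0}\,d\tau_0,\qquad \frac1{\tau(\{\zeta\})}=\sum_{m\ge0}|F_m(\zeta)|^2 .$$

For a compact set $E\subset(0,\infty)$, let $A(E)$ be the algebra of restrictions to $E$ of the transforms $\hat\nu(k)=\int e_x(k)\,d\nu(x)$ of finite complex measures, with the quotient norm $\|\cdot\|_E$ (see [10]). Conjugation is an isometry and $\|e_y\|_E\le1$. The norm dominates the supremum on $E$ and is dominated by the $C^2$ norm near $E$. By the Wiener–Lévy theorem the spectrum of $f$ is $f(E)$, so holomorphic functions can be applied to $f$. We need three elementary properties.

(W1) If $f$ is smooth near $k'$, then $\|f\|_J\to|f(k')|$ as the interval $J$ shrinks to $k'$.

(W2) If $k'\notin E$, there is $D_0=D_0(E,k')$ such that $\|f\|_{E_1\cup J}\le D_0(\|f\|_{E_1}+\|f\|_J)$ for all compact $E_1\subset E$ and all short intervals $J\ni k'$.

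(W3) Let $L\ge1$, $0<\epsilon\le1/L$, $|\zeta|=1$ and $G\in C^2([-2L,2L];A(E))$. There is a series $\sum c_\ell w^\ell$ with $\sum\|c_\ell\|_E\le C(L)\|G\|_{C^2}$ that equals $G(s)$ at $w=\zeta e^{i\epsilon s}$, $|s|\le L$, and vanishes off the arc $|s|\le2L$.

All three are proved by multiplying by a smooth cutoff. In (W3), two integrations by parts give $\|c_\ell\|_E\le C\epsilon(1+\epsilon|\ell|)^{-2}\|G\|_{C^2}$. Applying (W3) to $(e^{i\epsilon s}-1)/\epsilon$ and telescoping, we get

$$\|e_{\ell N}-1\|_E\le C\ell t\quad(\ell=1,2,\dots)\qquad\text{if }|\arg e_N|\le t\le1\text{ on }E.\tag{3}$$

## Section B.

Let $v$ be a positive, bounded, non-increasing function on $\mathbb R^+$ that tends to zero. Cut its graph into consecutive pieces, move them to the right without changing their order or overlapping them, and change the signs of some of them. Put zero in the gaps. We call the resulting function $q$ a *spreading* of $v$. It tends to zero, and the decreasing rearrangement $q^*$ of $|q|$ equals $v$ almost everywhere.

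**Theorem 1.** *Suppose that*

$$K=\liminf_{t\to\infty}\frac1{\ln t}\int_0^tv(s)\,ds\in(0,\infty],$$

*and let $g$ be any positive non-decreasing function that tends to infinity. Then $v$ has a spreading $q$ with the following properties.*

*(a) The singular continuous spectrum of $H$ contains $[0,K^2)$.*

*(b) The spectral measure vanishes on every subset of $(0,\infty)$ of Hausdorff dimension less than one.*

*(c) $\int_0^x|q|\le g(x)$ for all $x$.*

Proof. We may assume $g(x)\le\ln\ln(x+3)$. The proof has five parts.

The idea is that blocks of potential placed at equal distances $N$ turn (1) into (2) with $w=e_N(k)$. At each stage we move almost all the spectral mass of a set $E$ to the part of $E$ where $w$ is close to a root of unity. That part lies near an arithmetic progression. A potential spread along the dual progression therefore acts on all of it at once, with small amplitude and almost no extra $L^1$ norm. The distance $N$ is chosen last and may be arbitrarily large, which gives (b) and (c).

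### 1. Blocks and thin sets.

For real $p\in L^1(\mathbb R)$, equation (1) with $q=p$ maps $z(-\infty)=z$ to $z(+\infty)=a_pz+b_p\bar z$, where $|a_p|^2-|b_p|^2=1$. Shifting $p$ to the right by $y$ multiplies $b_p$ by $e_y$ and does not change $a_p$.

Let $E\subset[1/B,B]$. The Picard series for $a_p,b_p$ converge in $A(E)$: the $n$th term is $n$-linear in $p$ and has norm at most $(C\|p\|_1)^n/n!$, with $C=C(B)$. For small $\|p\|_1$ put $r_p=b_p/a_p$ and $\psi_p=\operatorname{Im}\ln a_p$. The map becomes

$$z\mapsto e^{i\psi_p}\,\frac{z+r_p\bar z}{\sqrt{1-|r_p|^2}}.\tag{4}$$

If $\int p=0$ and $\check p(x)=p(-x)$, the first terms of the series give

$$r_p=\frac{\hat p}{2ik}+\mathcal R(p),\qquad \ln a_p=\frac1{4k^2}\int_0^\infty(p*\check p)(y)\,e_y\,dy+O(\|p\|_1^3)\tag{5}$$

in $A(E)$. Here $\mathcal R(0)=0$ and $\|\mathcal R(p)-\mathcal R(p')\|_E\le C(\|p\|_1+\|p'\|_1)\|p-p'\|_1$. The constants depend only on $B$.

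Write $[p]_\delta=\max(\|p\|_1,\|p\|_\infty/\delta)$. Call $E$ *$(\kappa,\delta)$-thin* if for every $f\in A(E)$ there is a real $p$ with

$$\int p=0,\qquad \hat p=2ikf\ \text{ on }E,\qquad [p]_\delta\le2\kappa\|f\|_E .$$

**Lemma 1.** *Let $E\subset[1/B,B]$ be $(\kappa,\delta)$-thin, $\kappa\le B$. There is $C_0=C_0(B)$, and for each $B_1$ there are $c_1\in(0,1/2]$ and $C_1$ depending only on $B,B_1$, such that the following holds. If $f,\phi\in A(E)$, $\phi$ is real, $\|\phi\|_E\le B_1$ and $\|f\|_E\le c_1$, then some real $p$ satisfies*

$$r_p=fe^{2i\phi}\text{ on }E,\qquad [p]_\delta\le2\kappa e^{C_0\|\phi\|_E}(1+C_1\|f\|_E)\|f\|_E,\qquad \|\psi_p\|_E\le C_0\|f\|_E^2 .$$

It is essential that $C_0$ does not depend on $B_1$.

Proof. Using a cutoff, extend $\phi$ to a real odd function $\tilde\phi$ on $\mathbb R$ which is the transform of a measure of norm at most $C(B)\|\phi\|_E$. Then $e^{2i\tilde\phi}=\hat\nu$ for a real measure $\nu$ with $\|\nu\|\le e^{C_0\|\phi\|_E}$, and $\nu*\check\nu$ is the unit mass at zero.

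Let $p_0$ correspond to $f$ in the definition of thinness, and put $p_1=p_0*\nu$. Given $p_n$, let $p_{n+1}-p_n$ correspond to $f_n=fe^{2i\phi}-r_{p_n}$. Then $f_1=-\mathcal R(p_1)$ and $f_{n+1}=\mathcal R(p_n)-\mathcal R(p_{n+1})$. For small $c_1$, induction gives $\|f_1\|_E\le C\|f\|_E^2$ and $\|f_{n+1}\|_E\le\|f_n\|_E/2$, where $C=C(B,B_1)$. So $p_n$ converges to some $p$ with $r_p=fe^{2i\phi}$ and $[p-p_1]_\delta\le2\kappa C_1\|f\|_E^2$.

Finally, $p_1*\check p_1=p_0*\check p_0$. Hence (5) gives $\|\psi_p\|_E\le C(B)\|f\|_E^2+C(B,B_1)\|f\|_E^3$, and it remains to decrease $c_1$. $\Box$

**Lemma 2.** *Let $E$ be $(\kappa,\delta)$-thin or empty, $k'\in(0,\kappa]\setminus E$ and $\kappa'>\kappa$. There are a constant $C$ and an integer $Q$ with the following property. For all small $t$, all large $N$ with $e_N(k')=e^{2\pi i/Q}$, and all sufficiently short closed intervals $J$ centered at $k'$, the set*

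$$E'=E^\sharp\cup J,\qquad E^\sharp=\{k\in E:\ |\arg e_N(k)|\le t\},$$

*is $(\kappa',Ct)$-thin. The length of $J$ may depend on $t$ and $N$.*

Proof. Fix $\varepsilon\in(0,1/3)$ with $\kappa(1+\varepsilon)/(1-3\varepsilon)\le\kappa'$, and a finite $\varepsilon$-net on the unit circle. It suffices to find, for each $c$ in the net, a real $p_c$ with

$$\int p_c=0,\qquad\|p_c\|_1\le2\kappa,\qquad\|p_c\|_\infty\le Ct,\qquad\|\hat p_c/2ik-c\|_{E'}\le\varepsilon.\tag{6}$$

Indeed, write $f=\hat\nu$ on $E'$ with $\|\nu\|\le(1+\varepsilon)\|f\|_{E'}$. Choose $c(y)$ in the net within $\varepsilon$ of $d\nu/d|\nu|(y)$. The function $\int p_{c(y)}(x-y)\,d|\nu|(y)$ represents $f$ with error at most $3\varepsilon\|f\|_{E'}$, and iteration removes the error.

Fix $c$ and a small $\varepsilon'$. By thinness, there is a bounded, compactly supported real $p$ with $\int p=0$, $\|p\|_1\le2\kappa$ and $\|\hat p/2ik-c\|_E<\varepsilon'$. Adding a rapidly oscillating function of mean zero with disjoint support, we can also achieve $\|p\|_1=2\kappa$. Let $N$ exceed the diameter of the support of $p$.

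Given $|\xi|=1$, split $p=p_0+\dots+p_{Q-1}$ into parts living on disjoint sets, so that

$$|\operatorname{sgn}p(x)\,e_x(k')\,e^{2\pi i\ell/Q}-\xi|\le\pi/Q\quad\text{whenever }p_\ell(x)\ne0 .$$

Put $n=\lfloor\varepsilon'/(Qt)\rfloor$ and

$$p^\xi(x)=\frac1n\sum_{m=0}^{n-1}\sum_{\ell=0}^{Q-1}p_\ell\big(x-(\ell+mQ)N\big).$$

Then $\int p^\xi=0$, $\|p^\xi\|_1=2\kappa$ and $\|p^\xi\|_\infty\le\|p\|_\infty/n\le Ct$. Moreover $|\hat p^\xi(k')-2\kappa\xi|\le2\pi\kappa/Q$, and (3) gives $\|\hat p^\xi-\hat p\|_{E^\sharp}\le C'\kappa\varepsilon'$ with an absolute constant $C'$. Now put

$$p_c=\tfrac{1+\sigma}2\,p^{ic}+\tfrac{1-\sigma}2\,p^{-ic},\qquad\sigma=k'/\kappa\le1.\tag{7}$$

The function $\hat p_c/2ik-c$ is $O(\varepsilon')$ in $A(E^\sharp)$ and $O(1/Q)$ at $k'$, with constants depending only on $E,k',\kappa$. By (W1) and (W2), (6) holds if $\varepsilon'$ is small, $Q$ is large and $J$ is short. $\Box$

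**Lemma 3.** *Let $p\in L^1\cap L^\infty$ be real. Let $\Delta$ be an interval such that $\int_\Delta v=\|p\|_1$ and $v\ge\|p\|_\infty$ on $\Delta$. Then there are functions $\tilde p$, each a translate of a spreading of $v|_\Delta$ with finitely many pieces, for which $a_{\tilde p},b_{\tilde p}$ are arbitrarily close to $a_p,b_p$ in $A(E)$.*

Proof. The coefficients are continuous with respect to the $L^1$ norm. So we may replace $p$ by a compactly supported step function with the same $L^1$ norm and no larger supremum.

Divide its support into short cells on which it is constant. Going from left to right, take for each cell the next piece of $v|_\Delta$ whose integral equals that of $|p|$ over the cell. This piece is no longer than the cell. Place it there, with the sign of $p$.

As the cells shrink, $\tilde p\to p$ weakly, with a common bound and a common compact support. The Picard series then converge locally uniformly in $k\in\mathbb C\setminus\{0\}$, and hence in $A(E)$. $\Box$

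### 2. Two lemmas on the recursion.

**Lemma 4.** *Let $0<\eta<1$ and $c>0$. There are an integer $P$ and a sequence with $|\gamma_m|\le c$ and $\sum|\gamma_m|^2\le\ln(1/\eta)$, such that $\sum_m|F_m(\zeta)|^2<\infty$ whenever $\zeta^P=1$, and*

$$\sum_{\zeta^P=1}\Big(\sum_{m\ge0}|F_m(\zeta)|^2\Big)^{-1}=1-\eta .$$

Proof. Take $n$ so large that $\lambda=n^{-1}\ln(1/\eta)\le c^2/2$. Let $\upsilon_P$ be the uniform probability measure on the $P$th roots of unity, and put

$$\tau_\ell=\tau_{\ell-1}+(e^{-(\ell-1)\lambda}-e^{-\ell\lambda})(\upsilon_{P_\ell}-\tau_0),\qquad\ell=1,\dots,n.$$

The absolutely continuous part of $\tau_\ell$ is $e^{-\ell\lambda}\tau_0$, so the sum of the numbers $-\ln(1-|\gamma_m(\tau_\ell)|^2)$ is $\ell\lambda$. The measures $\tau_\ell$ and $\tau_{\ell-1}$ have the same $\gamma_m$ for $m<P_\ell$.

Choose $P_\ell$ divisible by $P_{\ell-1}$ and so large that the part $m\ge P_\ell$ of the sum for $\tau_{\ell-1}$ is at most $\lambda$. The same part of the sum for $\tau_\ell$ is then at most $2\lambda$. By induction, $|\gamma_m(\tau_\ell)|^2\le2\lambda$ for all $m$. Take the coefficients of $\tau_n$ and $P=P_n$. $\Box$

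**Lemma 5.** *Given $P$ and $c>0$, there is $n_1$ with the following property. If $P$ divides $M$, then arbitrary nonzero values $F_M(\zeta)$, $\zeta^P=1$, can be made simultaneously positive by $n_1P$ further steps of (2), whose coefficients satisfy $|\gamma_m|\le c$ and $\sum|\gamma_m|^2\le1$.*

Proof. Let $\phi_\zeta=\arg F_M(\zeta)$. The increments of these arguments over $P$ steps depend smoothly on $(\phi_\zeta)$ and on the $P$ coefficients. The differential with respect to the coefficients at zero is

$$(\gamma_{M+1},\dots,\gamma_{M+P})\mapsto\Big(\operatorname{Im}\,e^{-2i\phi_\zeta}\sum_{\ell=1}^P\gamma_{M+\ell}\,\zeta^\ell\Big)_{\zeta^P=1}.$$

It maps onto $\mathbb R^P$ and has a right inverse bounded uniformly in $(\phi_\zeta)$. So for large $n_1$, any increments of size at most $\pi/n_1$ are produced by coefficients of size at most $C(P)/n_1$. Repeat this $n_1$ times. $\Box$

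### 3. The inductive step.

Fix $0<\kappa_1<\kappa_2<\dots$ with $\kappa_j\to K$. For each $j$ there is $b_j>0$ such that

$$v(t)\ge b_j\exp\Big(-\frac1{\kappa_{j+1}}\int_0^tv\Big),\qquad t\ge0.\tag{8}$$

Indeed, $\int_0^{t'}v\ge\kappa_{j+1}\ln t'-C$ for all $t'>0$. For $t'=t+1/v(t)$ the left side is at most $1+\int_0^tv$, while $t'\ge1/v(t)$.

Let $q$ be a spreading, with finitely many pieces, of the restriction of $v$ to an initial interval, and let $q$ satisfy (c). Put $R=\|q\|_1$, and let $z_q(k)$ be the value of $z$ beyond the support of $q$. Call the pair $(q,E)$ *admissible of order $j$* if for some $B\ge\kappa_j$ and some $\delta$:

- $E\subset[1/B,B]$ is $(\kappa_j,\delta)$-thin;
- $z_q=|z_q|e^{i\theta}$ on $E$, where $\theta$ is real and $\|\theta\|_E\le B$;
- $\delta\,e^{R/\kappa_{j+1}}\le d_j(B)$.

The positive numbers $d_j(B)$ are defined in (12) below. They do not depend on $q$, $E$ or $\delta$.

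**Lemma 6.** *Let $(q,E)$ be admissible of order $j$ and let $k'\in(0,\kappa_j]\setminus E$. Let finitely many compact sets $U\subset E$ be given. Then $q$ can be continued to the right to a potential $q'$, and there is a compact $E^\sharp\subset E$, such that*

$$|E^\sharp|\le2^{-j},\qquad\mu_{q'}(U\cap E^\sharp)\ge(1-2^{-j})\,\mu_q(U)\quad\text{for each }U,$$

*and $(q',E^\sharp\cup J)$ is admissible of order $j+1$ for all sufficiently short closed intervals $J$ centered at $k'$.*

Proof. Write $\kappa=\kappa_j$, $\kappa'=\kappa_{j+1}$, $\eta=2^{-j-3}$ and $\|\cdot\|=\|\cdot\|_E$.

*(i) The blocks.* In this step all constants depend only on $j$ and $B$. Take $\beta\in(1/2,1)$ with $2\beta\kappa<\kappa'$. Apply Lemma 1 with $B_1=B+C_0(1+\ln(1/\eta))+1$, and choose $\varepsilon_0\in(0,1/2)$ with $2\beta\kappa e^{2C_0\varepsilon_0}(1+\varepsilon_0)\le\kappa'$.

We shall choose blocks $p_1,p_2,\dots$. Write $r_m=r_{p_m}$, $\psi_m=\psi_{p_m}$ and $\theta_m=\theta+\psi_1+\dots+\psi_m$. Treat $w$ as an independent variable on the unit circle, and put

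$$Z_0=e^{i\theta},\qquad Z_m=a_{p_m}Z_{m-1}+b_{p_m}w^m\overline{Z_{m-1}}.\tag{9}$$

By (4), $Z_m=e^{i\theta_m}F_m(k,w)$, where $F_m$ solves (2) with $\gamma_m=r_me^{-2i\theta_{m-1}}$. The blocks come in three groups.

*First group.* Take $P$ and a sequence from Lemma 4 with $c=c_1$. Keep its first $M$ terms, where $M$ is a multiple of $P$ to be fixed below, and append $n_1P$ terms from Lemma 5. Realize these constants $\gamma_m$ by Lemma 1 with $f=\gamma_m$ and $\phi=\theta_{m-1}$. This is legitimate, since by induction

$$\|\theta_m\|\le B+C_0\sum|\gamma_\ell|^2\le B_1-1 .$$

At the end of this group $F_m(k,\zeta)>0$ for all $\zeta^P=1$. Denote the final $\theta_m$ by $\phi^*$.

From now on $p_m=0$ unless $P$ divides $m$. Then all the $Z_m(k,\zeta)$, $\zeta^P=1$, have a common argument $\phi_m(k)$, which starts from $\phi^*$. If $P$ divides $m$ and $r_m=fe^{2i\phi_{m-1}}$, then

$$Z_m(k,\zeta)=e^{i\psi_m}\frac{1+f}{\sqrt{1-|f|^2}}\,Z_{m-1}(k,\zeta),\qquad\phi_m=\phi_{m-1}+\psi_m+\arg(1+f).\tag{10}$$

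*Second group.* Use $f=-i\tan(\phi^*/n_2)$ in $n_2$ successive periods of length $P$. Here $n_2$ is so large that $2B_1/n_2\le c_1$ and $4C_0B_1^2/n_2\le\varepsilon_0$; note that $\|f\|\le2B_1/n_2$. After $\ell$ periods, $\phi_m$ differs from $(1-\ell/n_2)\phi^*$ by at most $\varepsilon_0$ in norm. So Lemma 1 applies throughout, and at the last index $m_*$ we have $\|\phi_{m_*}\|\le\varepsilon_0$.

*Third group.* Take an integer $l_0\ge\max(1/c_1,C_0/\varepsilon_0,C_1/\varepsilon_0)$. In the following periods use $f=-\beta/l$, where $l=l_0+1,l_0+2,\dots$. By (10), $\|\phi_m\|\le2\varepsilon_0$ throughout. The block with number $l$ has $[p]_\delta\le\kappa'/l$, and it multiplies $|F_m(k,\zeta)|^2$ by $(l-\beta)/(l+\beta)$.

Put $h_m=|F_m(k,\zeta)|^2$ and $S_\zeta=\sum_{m\ge0}h_m$. Since $2\beta>1$, we have $\sum_{m>M}h_m\le C\,h_M$ on $E$, with $C$ independent of $M$. By Lemma 4, $h_M\to0$ as $M\to\infty$, and we can fix $M$ so that

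$$\sum_{\zeta^P=1}\frac1{S_\zeta(k)}\ge1-2\eta,\qquad k\in E.\tag{11}$$

Now $\sum_{m\le m_*}[p_m]_\delta\le D$ for some $D=D(j,B)\ge\kappa'$. Define

$$d_j(B)=b_je^{-D/\kappa'}/D.\tag{12}$$

Assign to the nonzero blocks consecutive intervals $\Delta_m$ with $\int_{\Delta_m}v=\|p_m\|_1$, starting where $q$ stopped using $v$. For $t\in\Delta_m$, the integral $\int_0^tv$ is at most $R+D$ in the first two groups. It is at most $R+D+\kappa'\ln l$ for the block with number $l$ in the third. By (8) and (12), $v\ge D\delta$ in the first case and $v\ge D\delta/l$ in the second. Thus

$$v\ge\|p_m\|_\infty\quad\text{on }\Delta_m.\tag{13}$$

*(ii) The shape of the resonances.* From here on, constants may depend on everything introduced so far, including $E$. They do not depend on the parameters $n$ and $N$ chosen below.

Stop the third group at $l=n$, that is, at the index $\bar m=m_*+P(n-l_0)$. Put

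$$\epsilon=\prod_{l=l_0+1}^n\frac{l-\beta}{l+\beta}\asymp n^{-2\beta}.$$

Then $\bar m\epsilon\to0$ as $n\to\infty$. Also $h_{\bar m}=\epsilon h_{m_*}$, $\sum\|h_m\|<\infty$, and $\|1/h_m\|\le C/\epsilon$ for $m\le\bar m$. We claim that for every $L$ and every $\zeta$ with $\zeta^P=1$,

$$\frac{Z_{\bar m}(k,\zeta e^{i\epsilon s})}{Z_{\bar m}(k,\zeta)}\longrightarrow1-is\,\omega_\zeta(k),\qquad\omega_\zeta=\frac{S_\zeta}{2h_{m_*}}\ge\frac12,\tag{14}$$

in $C^2([-2L,2L];A(E))$ as $n\to\infty$.

Put $t=\epsilon s/2$, and define real $X_m,Y_m$ by

$$e^{-imt}F_m(k,\zeta e^{2it})=F_m(k,\zeta)\,(X_m+iY_m/h_m).$$

By (2), one step acts on the left side as multiplication by $e^{-it}$, followed by a real-linear map that does not depend on $t$. This map preserves area and sends $F_{m-1}(k,\zeta)$ to $F_m(k,\zeta)$. In the coordinates $(X,Y)$ it is therefore a shear, with some coefficient $\sigma_m\in A(E)$. For $m>m_*$ we have $\sigma_m=0$, because $f$ is real there. Hence $X_0=1$, $Y_0=0$ and

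$$Y_m=Y_{m-1}\cos t-h_{m-1}X_{m-1}\sin t,\qquad X_m=X_{m-1}\cos t+\frac{Y_{m-1}}{h_{m-1}}\sin t+\sigma_mY_m .$$

These formulas extend $X_m,Y_m$ to entire functions of $s$. Let $s$ lie in a bounded subset of $\mathbb C$, and put $x^*=\max_{m\le\bar m}\|X_m-1\|$ and $y^*=\max_{m\le\bar m}\|Y_m\|/\epsilon$. Summing the increments gives

$$y^*\le C(1+x^*)+C\bar m\epsilon^2y^*,\qquad x^*\le C\bar m\epsilon^2(1+x^*)+C\bar m\epsilon\,y^* .$$

So $y^*=O(1)$ and $x^*\to0$. The recursion for $Y_m$ then gives $Y_{\bar m}/\epsilon\to-sS_\zeta/2$. The quotient in (14) equals $e^{i\bar mt}\big(X_{\bar m}+iY_{\bar m}/(\epsilon h_{m_*})\big)$, so it converges locally uniformly in complex $s$. This proves (14).

Fix $L\ge1$ with $\frac2\pi\arctan(L/2)\ge1-\eta$. By (13) and Lemma 3, each $p_m$ can be replaced by a compactly supported $\tilde p_m$ made from $v|_{\Delta_m}$. Let $\tilde Z$ be the result of (9) at the index $\bar m$ for the new blocks. For fixed $n$, it is a Laurent polynomial in $w$ whose coefficients depend continuously on the $a$'s and $b$'s. So the $\tilde p_m$ can be chosen, for each $n$, so accurately that

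$$G_\zeta(s)=\tilde Z(k,\zeta e^{i\epsilon s})/Z_{\bar m}(k,\zeta)$$

still converges to $1-is\omega_\zeta$ in $C^2([-2L,2L];A(E))$.

Let $\Gamma=\{w:|\arg w^P|\le PL\epsilon\}$. This is the union of the arcs $w=\zeta e^{i\epsilon s}$, $|s|\le L$. Uniformly on $E$,

$$\int_\Gamma\frac{d\tau_0}{|\tilde Z|^2}=\sum_\zeta\frac1{2\pi h_{m_*}}\int_{-L}^L\frac{ds}{|G_\zeta(s)|^2}\longrightarrow\sum_\zeta\frac{2\arctan(L\omega_\zeta)}{\pi S_\zeta}.$$

By (11), for large $n$,

$$\int_\Gamma|\tilde Z(k,w)|^{-2}\,d\tau_0(w)\ge1-4\eta,\qquad k\in E.\tag{15}$$

On the arc around $\zeta$, an argument of $\tilde Z$ is $\phi_{\bar m}+\operatorname{Im}\ln G_\zeta(s)$. Since $\operatorname{Re}(1-is\omega_\zeta)=1$, the Wiener–Lévy theorem shows that $\ln G_\zeta$ stays bounded in $C^2([-2L,2L];A(E))$. By (W3), an argument of $\tilde Z$ on $E\times\Gamma$ is given by a series

$$\sum_\ell c_\ell(k)w^\ell,\qquad\sum_\ell\|c_\ell\|\le C_2,\tag{16}$$

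where $C_2$ does not depend on $n$.

*(iii) The choice of $n$ and $N$.* Fix $B'\ge\max\big(\kappa',\,D_0(E,k')(C_2+\pi+1)\big)$ such that $E$ and $k'$ lie in $(1/B',B')$. Put

$$q'(x)=q(x)+\sum_{m\le\bar m}\tilde p_m(x-mN),\qquad E^\sharp=\{k\in E:\ e_N(k)\in\Gamma\}.$$

Then $R'=\|q'\|_1\le R+D+\kappa'\ln n$. Apply Lemma 2 with $t=PL\epsilon$ and with $PN$ in place of $N$. For arbitrarily large suitable $N$ and short $J$, the set $E^\sharp\cup J$ is $(\kappa',\delta')$-thin with $\delta'=C\epsilon$. Therefore

$$\delta'e^{R'/\kappa_{j+2}}\le Cn^{1-2\beta}\to0.$$

Since $B'$ does not depend on $n$, we can fix $n$ so large that the left side is at most $d_{j+1}(B')$, that (15) and (16) hold, and that $|E|\,\tau_0(\Gamma)<2^{-j}$.

Now let $N\to\infty$ through the suitable values. For large $N$ the blocks lie in the correct order to the right of the support of $q$, and $g\ge R'$ on their supports. So $q'$ is a spreading that satisfies (c), and

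$$z_{q'}(k)=|z_q(k)|\,\tilde Z(k,e_N(k)),\qquad k\in E.$$

By the Riemann–Lebesgue lemma, $|E^\sharp|\to|E|\,\tau_0(\Gamma)$ and

$$\mu_{q'}(U\cap E^\sharp)\to\int_U\int_\Gamma|\tilde Z|^{-2}\,d\tau_0\,d\mu_q\ge(1-4\eta)\mu_q(U).$$

Since $4\eta<2^{-j}$, both inequalities of the lemma hold for some large $N$, which we fix.

By (16), $z_{q'}$ has an argument of norm at most $C_2$ in $A(E^\sharp)$. By (W1), it has an argument of norm at most $\pi+1$ in $A(J)$ when $J$ is short. By (W2), the resulting argument on $E^\sharp\cup J$ has norm at most $B'$. The new pair is therefore admissible. $\Box$

### 4. Presence of the singular component.

To start, put $q_1=0$ and apply Lemma 2 with $E=\emptyset$, $k'=\kappa=\kappa_1/2$ and $\kappa'=\kappa_1$. By (W1), one value of $B$ serves for all short intervals around $k'$, whereas $\delta=Ct$ is as small as we like. This gives an admissible pair $(q_1,E_1)$ of order $1$.

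List the intervals with rational endpoints in $(0,K)$ as $I_1,I_2,\dots$, each occurring infinitely often. Given $(q_j,E_j)$, choose $k'$ in $(0,\kappa_j]\setminus E_j$, and in the interior of $I_j$ whenever this is possible. Lemma 6 gives $q_{j+1}$ and $E_{j+1}=E_j^\sharp\cup J_j$. We take $|J_j|\le2^{-j}$, and $J_j\subset I_j$ if $k'$ is interior to $I_j$. Since $|E_j|\to0$ and $\kappa_j\to K$, every interval of the list contains some $J_i$.

The sets $U$ used at step $j$ are the sets $U_{i,j}$, $i<j$, defined by

$$U_{i,i+1}=J_i,\qquad U_{i,j+1}=U_{i,j}\cap E_j^\sharp .$$

Let $q=\lim q_j$. It satisfies (c), and the $q_j$ are its truncations. The sets $U_{i,j}$ are compact and decrease with $j$. Hence the first Proposition of Section A gives

$$\mu_q(U_{i,j})\ge\limsup_{\ell\to\infty}\mu_{q_\ell}(U_{i,\ell})\ge\mu_{q_{i+1}}(J_i)\prod_{\ell\ge1}(1-2^{-\ell})>0 .$$

So $\bigcap_jU_{i,j}$ is a subset of $J_i$ of Lebesgue measure zero and positive measure $\mu_q$. Thus $\mu_q$ has a singular part in every subinterval of $(0,K)$. In particular $q\notin L^1$. The construction therefore uses all of $v$, and $q$ is a spreading of $v$.

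### 5. The dimension.

Let $k_0$ range over a compact subset of $(0,\infty)$, and let $\ell>0$ be small. Put

$$\Lambda=Ce^{Cg(1/\ell)},\qquad X=c/(\Lambda\ell),$$

with $C$ large and $c$ small. Then $1\le X\le1/\ell$. By (1) and (c), the transfer matrices at $k_0$ between points of $[0,X]$ are bounded by $\Lambda$.

Write $u_k=u(\cdot,k)$ and use the norm of $L^2(0,X)$. Variation of parameters gives

$$\|u_k-u_{k_0}\|\le|k^2-k_0^2|\,\Lambda X\|u_k\|\le\tfrac13\|u_k\|\qquad\text{for }|k-k_0|\le\ell .$$

Hence $\langle u_k,u_{k_0}\rangle\ge\frac12\|u_{k_0}\|^2$. Parseval's identity for $u_{k_0}\mathbf 1_{[0,X]}$ yields $\mu_q([k_0-\ell,k_0+\ell])\le4\|u_{k_0}\|^{-2}$.

Since $q$ is bounded, $\int_x^{x+1}u^2$ is comparable to $|z(x)|^2$. So $\|u_{k_0}\|^2\ge c'X\Lambda^{-2}$, and

$$\mu_q([k_0-\ell,k_0+\ell])\le C\ell\,e^{Cg(1/\ell)}\le C\ell\,\ln^C(3+1/\ell).\tag{17}$$

This proves (b). In particular $\mu_q$ has no atoms, and (a) follows from part 4. $\Box$

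**Remark 1.** Every spreading of $K/(1+x)$ lies in weak $L^1$ and in $L^p$ for all $p>1$. So neither the absence of singular continuous spectrum under Coulomb decay [13] nor the dimension bounds of [2], [18] survive rearrangement. The choice $v(t)=\ln\ln(t+16)/(t+16)$ gives a potential in $\bigcap_{p>1}L^p$ whose singular continuous spectrum is the whole half-line and has dimension one.

**Remark 2.** Let $h$ be any gauge function with $h(\ell)/\ell\to\infty$ as $\ell\to0$. By (17), if $g$ grows slowly enough, then $\mu_q$ vanishes on all sets of zero Hausdorff $h$-measure. No singular measure has this property for $h(\ell)=\ell$, so the result is optimal in this scale too.

**Remark 3.** The plan of splitting resonances repeatedly with a summable loss of spectral mass is Kiselev's [13]. There the resonances are tracked one by one. Here they are handled together in $A(E)$, so the cost of a step does not depend on how many it creates. Averaging over distant blocks goes back to Pearson [16]. The use of a sum rule to control the insertion of singular mass, as in Lemma 4, follows the idea of [5]. Our thin sets are quantitative relatives of the Dirichlet sets of harmonic analysis [10]. Estimate (17) is of the type introduced in [9].

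The next theorem shows that the interval in Theorem 1 is sharp. It is a short consequence of the method of Christ and Kiselev [2].

**Theorem 2.** *Suppose that*

$$K^*=\limsup_{t\to\infty}\frac1{\ln t}\int_0^tq^*(s)\,ds<\infty .$$

*Then the absolutely continuous spectrum of $H$ is $[0,\infty)$, and the spectrum is purely absolutely continuous on $((K^*)^2,\infty)$.*

Proof. Let $T_q(x,k)$ be the real-linear map $z(0)\mapsto z(x)$. Its determinant is $1$. Fix $I=[k_1,k_2]\subset(0,\infty)$ and $\varepsilon\in(0,1)$.

### 1. Small potentials.

We claim that if $\|V\|_\infty\le k_1^2/4$, then

$$\big|\{k\in I:\ \sup_x\|T_V(x,k)\|>1+\varepsilon\}\big|\le C(I,\varepsilon)\,\|V\|_{5/4}^5.\tag{18}$$

We may assume that $V$ has compact support. The substitution $z=y\exp(-\frac i{2k}\int_0^xV)$ gives

$$y'=\frac V{2ik}\,e^{-i\Omega}\bar y,\qquad\Omega=2kx-\frac1k\int_0^xV .$$

Put $\mathcal Sf(k)=\int fe^{-i\Omega}dx$. For $k\ge k_1/2$ we have $|\partial_k(\Omega(x,k)-\Omega(x',k))|\ge|x-x'|$. Inserting a cutoff in $k$ and integrating by parts twice, we bound the kernel of the corresponding operator $\mathcal S^*\mathcal S$ by $C(1+|x-x'|)^{-2}$. So $\mathcal S$ is bounded from $L^2$ to $L^2(I)$, and by interpolation from $L^{5/4}$ to $L^5(I)$.

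Bisect an interval containing the support of $V$ repeatedly, so that the $2^n$ intervals $J$ of generation $n$ carry equal parts of $\int|V|^{5/4}$. Let $Y_J$ be the propagator of $y$ over $J$, and $Y_J^{(1)}$ its first-order term. Put $\lambda=0.55$ and take $\varepsilon_1\le1/30$. Since $\lambda<3/5$, Chebyshev's inequality shows that outside a set of $k$ of measure $C\varepsilon_1^{-5}\|V\|_{5/4}^5$,

$$\|Y_J^{(1)}\|\le\varepsilon_12^{-\lambda n}\quad\text{for all }n\text{ and all }J\text{ of generation }n.$$

For such $k$, let $s_n$ be the largest value of $\|Y_J-1-Y_J^{(1)}\|$ in generation $n$. Multiplying the propagators of two halves gives

$$s_n\le2s_{n+1}+(\varepsilon_12^{-\lambda(n+1)}+s_{n+1})^2 .$$

Hölder's inequality gives $s_n=O(2^{-8n/5})$. So $s_n\le30\varepsilon_1^22^{-2\lambda n}$ for large $n$, and then for all $n$ by downward induction. An initial interval ending at a point of division is a union of at most one $J$ from each generation. Hence $\|T_V\|\le\prod_n(1+2\varepsilon_12^{-\lambda n})$, and (18) follows for small $\varepsilon_1$.

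### 2. Absence of the singular component.

Let $K_1>K^*$ and let $t$ be large. Write $q=V_1+V$, where $V_1$ is the part of $q$ on the set $|q|>q^*(t)$. Since $q^*(s)\le K_1s^{-1}\ln s$ for large $s$,

$$\|V_1\|_1\le K_1\ln t,\qquad\|V\|_\infty\le k_1^2/4,\qquad\|V\|_{5/4}^5\le Ct^{-1}\ln^5t .$$

Put $T_q=T_VW$. Then $W'=k^{-1}V_1\,T_V^{-1}\mathcal NT_VW$, where $\mathcal Nz=(z+e_x\bar z)/2i$ is nilpotent and has norm $1$. The quadratic form of a nilpotent map of the plane is bounded by half its norm. So outside the set in (18),

$$\sup_x\|T_q\|^2\le4\exp\big((1+\varepsilon)^2\|V_1\|_1/k_1\big)\le4t^{\vartheta},\qquad\vartheta=(1+\varepsilon)^2K_1/k_1.\tag{19}$$

The excluded set has measure at most $Ct^{-1}\ln^5t$. Thus $T^*=\sup_x\|T_q\|^2$ is finite almost everywhere on $I$. If $k_1>K^*$, we can arrange $\vartheta<1$, and then $T^*\in L^1(I)$.

The densities $\frac2\pi|z(X,k)|^{-2}$ lie between $c/T^*$ and $CT^*$ on $I$. Letting $X\to\infty$ gives both assertions. $\Box$

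**Corollary.** *Let $0<K<\infty$. If $q^*(t)\le K/(1+t)$, then $H$ has no singular spectrum above $K^2$. For a suitable spreading of $K/(1+x)$,*

$$\sigma_{ac}(H)=[0,\infty),\qquad\sigma_{sc}(H)=[0,K^2],$$

*there are no positive eigenvalues, and the singular continuous part of the spectral measure vanishes on all sets of dimension less than one.*

**Remark 1.** More generally, suppose that $(\ln t)^{-1}\int_0^tv$ has a positive limit $K$. Theorems 1 and 2 then show that $K^2$ is the exact upper edge of the singular continuous spectra of potentials with $q^*=v$.

**Remark 2.** The dyadic decomposition in the proof of (18) comes from [2]. The induction over generations is the Young integral argument, used for such systems in [15].

## Section C.

We turn to the Dirac system with real coefficient $a\in L^1+L^\infty$,

$$\Phi'=-k\Psi-a\Phi,\qquad\Psi'=k\Phi+a\Psi,\qquad\Phi(0)=1,\quad\Psi(0)=0,$$

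which is the real form of Krein's system. In [4], Denisov excluded positive singular spectrum when $|\int_x^\infty q|\le\gamma/(1+x)$ with $\gamma<1/4$ and $q$ satisfies a local lower bound. He asked whether the constant $1/4$ is optimal. His proof writes $q=a'+a^2$ and obtains $|a|\le\gamma'/(1+x)$ with $\gamma'<1/2$. We do not address the pointwise question. For conditions on the distribution of $a$, however, $1/2$ is the exact threshold.

**Theorem 3.** *If $\limsup(\ln t)^{-1}\int_0^ta^*<1/2$, then the spectral measure of the system is absolutely continuous on $\mathbb R$. If $v$ and $g$ are as in Theorem 1 and $K>1/2$, then $v$ has a spreading $a$ for which (b) and (c) hold and the singular continuous spectrum is all of $\mathbb R$.*

Proof. The function $z=(\Phi+i\Psi)e^{-ikx}$ satisfies $z'=-a\,e_x\bar z$. The spectral measure is even, and it is the limit of the measures $\mathrm{const}\cdot|z(X,k)|^{-2}dk$ [6]. So (1) loses its diagonal term, and $2ik$ is replaced by $-1$. Make the same replacement in (5), where the factor $1/4k^2$ becomes $1$, and in the definition of thin sets.

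In the proof of Theorem 1, the restriction $k'\le\kappa$ was used only in (7). That formula now reads

$$p_c=\tfrac{1+\sigma}2\,p^{-c}+\tfrac{1-\sigma}2\,p^{c},\qquad\sigma=\frac1{2\kappa}.$$

It is a convex combination for every $k'>0$ as soon as $\kappa\ge1/2$. So we take $\kappa_1>1/2$, start from $\kappa=1/2$, and let the intervals $I_j$ range over $(0,\infty)$. In part 5 we use the vector $(\Phi,\Psi)$ in place of $u$. The remaining steps are unchanged, and the second assertion follows.

For the first assertion, (18) holds on every bounded interval $I\subset\mathbb R$, with $\Omega=2kx$. The map $z\mapsto e_x\bar z$ has norm $1$, so (19) holds with $\vartheta=2(1+\varepsilon)^2K_1$. This is less than $1$ if $K_1<1/2$ and $\varepsilon$ is small. $\Box$

**Open problems.**

1. When $(\ln t)^{-1}\int_0^tv$ has no limit, Theorems 1 and 2 leave a gap between its lower and upper limits. Find the exact upper edge of the singular spectrum in that case.

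2. Describe the singular measures that can be embedded by potentials from $L^p$, $1<p<2$. Theorem 1 shows that Hausdorff dimension alone imposes no upper bound.
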